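# Interacting critical Ising chains with a duality defect: the finite-size spectrum to third order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all weak, finite-range, self-dual perturbations of the critical Ising chain with periodic, antiperiodic or duality twisted boundary conditions. No solvability is assumed. We prove that on a ring of size $N$ every low-lying level, including each member of a degenerate conformal multiplet, is given by first-order perturbation of the $c=1/2$ theory by $T^2$, $\bar T^2$ and $T\bar T$. The error is $N^{-5}$ times a power of $\log N$. We compute the $T\bar T$ coupling to first order in the interaction and show that it is nonzero in standard examples. The leading correction-to-scaling ratios of the free model are therefore not universal. We find the combinations of them that are.

---

Defect lines give access to sectors of a critical theory that a periodic lattice does not show. In the Ising model, the Kramers–Wannier defect produces the sector with weights $(\frac1{16},0)$ and its conjugate. Its lattice spectrum has been studied for the quantum chain [1] and for the two-dimensional transfer matrix [2,3], and its topological properties were developed in [4].

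On a ring of size $N$, conformal invariance fixes the $1/N$ terms of the energies [5]. The higher amplitudes depend on the lattice, but Izmailian and Hu [6] found that their ratios agree in several solvable models. For duality twisted boundary conditions (BC's), Poghosyan, Kenna and Izmailian [3] computed the amplitudes of order $N^{1-2k}$: $a_k$ for the ground state, and $b_k(p)$, $c_k(p)$ for two series of gaps. They proposed that the ratios are universal. In the first nontrivial order these are

$$r_p(2)=\frac{b_2(p)}{a_2}=-240(2p-1)^3,\qquad r_{L-p}(2)=\frac{c_2(p)}{a_2}=-1920\,p^3. \tag{1}$$

They also recovered (1) from a perturbation by $T^2+\bar T^2$; see further [7].

These results concern free fermions. Conformal perturbation theory [8] admits one more field of dimension four, $T\bar T$. Caselle et al. [9] argued that it is absent from the nearest-neighbour model and asked whether this survives extended interactions. De Queiroz [10] found numerically that the periodic ratio of [6] changes with the spin and with the interaction range. Self-dual interactions are expected to generate $T\bar T$ [11], and it appears in chains solved by Bethe ansatz [12]. For non-solvable Ising models, rigorous work has established leading-order statements: the central charge [13] and scaling limits of correlations [14]. To our knowledge, the $N^{-3}$ term has not been established for any such model. In this Letter we determine it, level by level, for all weakly interacting self-dual chains.

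Let $\gamma_1,\dots,\gamma_N$ be Hermitian operators with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. Put $\gamma_{j+N}=\eta\gamma_j$ with $\eta=\pm1$, and $h_j=i\gamma_j\gamma_{j+1}$. Let $\Phi$ be any fixed even Hermitian polynomial in finitely many $\gamma$'s, and let $\Phi_j$ be its translate by $j$. The Hamiltonian is

$$H=-\frac14\sum_{j=1}^N h_j+\lambda\sum_{j=1}^N\Phi_j . \tag{2}$$

Self-duality is the invariance under $j\to j+1$. For $N=2L-1$, the Jordan–Wigner transformation turns $h_1,\dots,h_N$ into the Pauli operators

$$X_1,\ Z_1Z_2,\ X_2,\ \dots,\ X_{L-1},\ Z_{L-1}Z_L,\ Y_LZ_1,$$

with $\eta=\prod_iX_i$. The two odd rings thus make up the $2^L$ states of the duality twisted chain. The two even rings together make up the periodic and antiperiodic chains. The choices $\Phi=h_0h_2$ and $\Phi=h_0h_3$ give the self-dual ANNNI chain and the O'Brien–Fendley chain [11].

The momenta satisfy $e^{ikN}=\eta$. We write $k=2\pi r/N$ on the branch $\sigma=+$ and $k=\pi-2\pi r/N$ on the branch $\sigma=-$. A branch is Ramond (R) if its modes $r$ are integers, and Neveu–Schwarz (NS) if they are half-integers. Let $\nu$ be the number of R branches; $\nu=1$ for odd $N$.

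By *levels* we mean the eigenvalues of $H$ in an irreducible representation of the algebra $\mathcal A$ generated by the $\gamma_j$. For $\nu=2$, the shift reverses the parity $\gamma_1\cdots\gamma_N$. All eigenvalues are then doubled, and we count each doublet once. In every case

$$Z(\beta)=\sum_{\rm levels}e^{-\beta E}=2^{(N-\nu)/2}\,{\rm tr}\,e^{-\beta H},$$

where tr is the trace on $\mathcal A$ that equals 1 on the identity and 0 on all other monomials.

A label $K=(K_+,K_-)$ is a pair of finite sets of positive modes. For $d=1,3$ define

$$I_d^\sigma(K)=\sum_{r\in K_\sigma}r^d+i_d^\sigma,\qquad (i_1,i_3)=\begin{cases}(\frac1{24},-\frac1{240})&\text{R},\\[2pt](-\frac1{48},\frac7{1920})&\text{NS}.\end{cases} \tag{3}$$

Here $i_d$ is $-\frac12\sum_{r>0}r^d$ in zeta regularization. Set

$$E^{(1)}_K=\frac{2\pi}N\sum_\sigma v_\sigma I_1^\sigma,\qquad E^{(3)}_K=\Big(\frac{2\pi}N\Big)^3\big(g_+I_3^++g_-I_3^-+\kappa I_1^+I_1^-\big). \tag{4}$$

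We write $\tilde O(N^{-s})$ for $O(N^{-s})$ times a power of $\log N$. A quantity is *negligible* if it is $O(N^{-s})$ for every $s$.

**Theorem.** *For every $\Phi$ and every sufficiently small real $\lambda$ there are real constants $f_\infty$, $v_\sigma=1+O(\lambda)$, $g_\sigma=-\frac16+O(\lambda)$ and $\kappa=O(\lambda)$, independent of $N$ and $\eta$, with the following properties.*

*(a) Fix $x_0$ different from all values of $NE_K^{(1)}$. For large $N$, the levels below $Nf_\infty+x_0/N$ correspond one to one to the labels with $NE^{(1)}_K<x_0$, and*

$$E_K=Nf_\infty+E^{(1)}_K+E^{(3)}_K+\tilde O(N^{-5}). \tag{5}$$

*(b) Fix $\tau>0$. Uniformly for $\tau N\le\beta\le N\log^2N$,*

$$\log Z=-\beta Nf_\infty+\log\sum_Ke^{-\beta E^{(1)}_K}-\beta\langle E^{(3)}\rangle_\beta+\tilde O(N^{-4}), \tag{6}$$

*where $\langle\cdot\rangle_\beta$ is the average over labels with weights $e^{-\beta E^{(1)}_K}$.*

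*(c) If $\Phi$ is a polynomial in the $h_j$ with real coefficients, then $v_+=v_-$ and $g_+=g_-$. For $\Phi=h_0h_d$ with $d\ge2$,*

$$\kappa=\frac{16}{\pi}\big[1+(-1)^d(2d^2-1)\big]\lambda+O(\lambda^2). \tag{7}$$

The power $N^{-5}$ cannot be improved, since such terms are present at $\lambda=0$.

The proof has three stages. We integrate out the length scales below $N/\log^4N$, evaluate the remaining integral to first order, and extract the individual levels from a matrix of correlation functions. The first stage uses standard tools of fermionic renormalization: tree expansions and weighted norms [15], and Wick ordering [16]. The last borrows the correlation-matrix idea of Lüscher and Wolff [17].

We begin with the Grassmann representation. Put $\psi_j=\gamma_j/\sqrt2$ and $c_k=N^{-1/2}\sum_je^{-ikj}\psi_j$. The free part of (2) is $\frac12\sum_k\sin k\;c_k^\dagger c_k$. We use points $x=(t,j)$ of the "plane" $\mathbb R\times\mathbb Z$, momenta $p=(\omega,k)$, and waves $e^{i(kj-\omega t)}$.

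Introduce four real parameters $v_\pm,z_\pm$ close to 1, to be fixed later, and set

$$\varepsilon(k)=\tfrac12\big[v_+(1+\cos k)+v_-(1-\cos k)\big]\sin k,\qquad D=-i\omega+\varepsilon(k),\qquad D_0=-i\omega+\sin k .$$

The only zeros of $D$ are $p_+=(0,0)$ and $p_-=(0,\pi)$. Let $0\le\chi\le1$ be a radial cutoff of Gevrey class 2, equal to 1 for $|p|\le\frac14$ and to 0 for $|p|\ge\frac12$. Put $z(p)=1+\sum_\sigma(z_\sigma-1)\chi(p-p_\sigma)$.

Let $\Lambda$ be the $\beta\times N$ torus, antiperiodic in time and with sign $\eta$ in space. Expand around the free Hamiltonian with dispersion $\varepsilon$, using the Dyson series and Wick's theorem. Then change the covariance from $1/D$ to $1/(zD)$, which affects finitely many modes. For a time-ordered product $F$ this gives

$$Z\langle F\rangle=e^{-\beta Nw}Z_\varepsilon\prod_pz(p)^{1/2}\;\mu_0(e^{V_0}F),\qquad V_0=\int\Big[w-\lambda\Phi+\tfrac12\psi(zD-D_0)\psi\Big]. \tag{8}$$

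Here $Z_\varepsilon=\prod_{0<k<\pi}2\cosh(\beta\varepsilon/2)$, the constant $w$ is arbitrary, and $\mu_0$ is the Gaussian Grassmann integral on $\Lambda$ with covariance $1/(zD)$. Equal-time products are antisymmetrized.

For a large constant $M$ define

$$\ell_n=M^n,\qquad \chi_0=1,\qquad \chi_n=\sum_\sigma\chi(\ell_n(p-p_\sigma))\quad(n\ge1),$$

$$C_n=\frac{\chi_n}{zD},\qquad \Gamma_n=C_n-C_{n+1}.$$

Let $n_*$ be the largest $n$ with $\ell_n\le N/\log^4N$; a star subscript refers to this scale. Covariances on $\Lambda$ are signed periodizations of those on the plane.

We need two bounds. First, Gevrey regularity and rescaling give

$$|\Gamma_n(x)|\le c\,\ell_n^{-1}e^{-c'(|x|/\ell_n)^{1/2}}. \tag{9}$$

For $n=0$ one first subtracts the symbol $1/(1-i\omega)$, whose transform is explicit. Hence $\int|\Gamma_n(x)|e^{(|x|/\ell_n)^{1/3}}\le A\ell_n$ for some $A=A(M)$.

Second, for every real positive semidefinite matrix $P$ with unit diagonal,

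$$\big|{\rm Pf}\,\big(P_{ab}\,C(x_a-x_b)\big)_{a,b\le m}\big|\le(B\ell_n^{-1/2})^m, \tag{10}$$

with $B\ge1$ independent of $M$. This holds for $C=C_n$ and $C=\Gamma_n$ on the plane, on $\Lambda$ if $n\le n_*$, and for convex combinations of the two versions.

Indeed, for an integrable symbol, Gram's inequality bounds the Pfaffian by $(\int|\hat C|)^{m/2}$. We have $\int|\hat C_n|\le c/\ell_n$ for $n\ge1$, and the momentum sum on $\Lambda$ exceeds this by at most $O(\log N/N)$. For the symbol $1/D$, write $P_{ab}=e_a\cdot e_b$ with unit vectors $e_a$. The Pfaffian is then a time-ordered thermal average of the operators $\sum_\alpha e_a^\alpha\psi^\alpha(x_a)$ in several copies of the free chain. It is at most 1 by Hölder's inequality for traces [18], and the plane is a limit of tori. Finally, the constants in (10) add when covariances are added, by the expansion of the Pfaffian of a sum. This covers $n=0$, where the symbols differ from $1/D$ by integrable ones.

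A *potential* is an even translation-invariant functional $V=\sum_m\int V^{(m)}\psi(x_1)\cdots\psi(x_m)$ on the plane. Its kernels are antisymmetric measures, and $V^{(0)}$ is a constant density. It acts on fields on $\Lambda$ by periodization. Define

$$\|V\|_{n,\rho}=\sum_m\rho^m\ell_n^{\,2-m/2}\int|V^{(m)}(0,x_2,\dots,x_m)|\,e^{({\rm diam}(x)/\ell_n)^{1/3}}. \tag{11}$$

Let $e^{\Delta_C}$ be Gaussian convolution with covariance $C$. Put $\Delta_n=\Delta_{C_n}$ and $\mathcal R_nV=\log(e^{\Delta_{\Gamma_n}}e^V)$.

**Lemma 1.** *For $C=C_n,C_{n+1},\Gamma_n$ one has $\|e^{\pm\Delta_C}V\|_{n,\rho}\le\|V\|_{n,\rho+B}$. For $s\ge2$, the term of order $s$ in $\mathcal R_nV$ has $\|\cdot\|_{n,\rho}$ norm at most $A^{s-1}\|V\|_{n,\rho+B+2}^s$. The same bound holds for the associated multilinear form.*

*Proof.* The first claim follows from (10), since each field is either kept or contracted.

For the second we use the fermionic tree formula [15]. It writes the term of order $s$ as $1/s!$ times a sum over trees joining $s$ copies of $V$. Each tree line contracts one field at each end with $\Gamma_n$. The other fields are either kept or contracted in a Pfaffian of the form (10), which is averaged over $P$ with a probability measure.

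There are $(s-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$. A vertex with $m$ fields therefore carries the factor

$$\sum_{d\ge1}\frac{m!\,(\rho+B)^{m-d}}{(m-d)!\,(d-1)!}=m(\rho+B+1)^{m-1}\le(\rho+B+2)^m .$$

The weight in (11) is submultiplicative along the tree, and each line integrates to at most $A\ell_n$. The powers of $\ell_n$ cancel against those in (11). ∎

Next we separate the local terms. For $n\ge1$ let $\mathcal S_n$ be the substitution

$$\psi(t,j)\to\sum_\sigma\sigma^j\psi_\sigma(t,j),\qquad\hat\psi_\sigma(p)=\chi(\ell_np/2)\,\hat\psi(p+p_\sigma).$$

It acts as the identity on the support of $C_n$, and $\mathcal S_{n+1}\mathcal S_n=\mathcal S_{n+1}$. The fields $\psi_\sigma$ are smooth on $\mathbb R^2$, so we may Taylor expand all fields of a term about $x_1$. A monomial with $m$ fields and $d$ derivatives has dimension $m/2+d$. Let $T_\delta V$ be the part of dimension $\delta$, modulo total derivatives; $T_0V$ is the constant term.

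Let $c_0$ bound, uniformly in $n$ and $M$, the $L^1$ norm of the kernel of $\mathcal S_n$ with weight $e^{(2|x|/\ell_n)^{1/3}}$. Fix $R=3B+3$ and $M\ge\max\{8,(Rc_0)^2\}$. Write $J_{\sigma,a}=\psi_\sigma\partial_a\psi_\sigma$ for $a\in\{t,j\}$.

**Lemma 2.** *Only the dimensions $0,2,4,5$ occur below 6. The part $T_2V$ is a combination of the four terms $\int J_{\sigma,a}$. The part $(T_4+T_5)V$ has the form*

$$U=\int\Big[\sum_\sigma\psi_\sigma P_\sigma(\partial)\psi_\sigma+\sum_{a,b}w_{ab}J_{+,a}J_{-,b}+\sum_{a,b,c}w'_{abc}J_{+,a}\partial_cJ_{-,b}\Big], \tag{12}$$

*with homogeneous cubic polynomials $P_\sigma$. The coefficients of $T_\delta V$ are at most $c\,\ell_i^{\delta-2}\|V\|_{i,1}$. With $\theta=\ell_i/\ell_n$,*

$$\|\mathcal S_nT_\delta V\|_{n,R}\le c\,\theta^{\delta-2}\|V\|_{i,1},\qquad\|\mathcal S_n(1-T_0-T_2-T_4-T_5)V\|_{n,R}\le c\,\theta^4\|V\|_{i,1}. \tag{13}$$

*The first bound holds for all $n\ge1$ and the second for $n>i$.*

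*Proof.* For $m\le10$, terms with an odd number of fields $\psi_-$ vanish by momentum conservation, because $10/M<\pi$. In particular there is no mass term; this is where self-duality enters. A quadratic term with an even number of derivatives is a total derivative.

A nonzero monomial contains at most one undifferentiated field of each chirality. It therefore has $d\ge m-2$, which excludes $m\ge6$ below dimension 6. Four fields of equal chirality need at least $0+1+1+2=4$ derivatives. The remaining quartic terms have two fields of each chirality. A bilinear in $\psi_\sigma$ with two derivatives is a combination of the $\partial_aJ_{\sigma,b}$. This gives (12).

The coefficients are moments of the kernels, and each derivative of the kernel of $\mathcal S_n$ costs $\ell_n^{-1}$. This gives the coefficient bound and the first bound in (13).

For $2\le m\le10$ use Taylor's formula with integral remainder of order $d=6-m/2$. Put $y={\rm diam}(x)/\ell_i$. Since $\theta\le1/8$,

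$$(\theta y)^de^{(\theta y)^{1/3}}\le c\,\theta^de^{y^{1/3}}.$$

The change of scale in (11) supplies $\theta^{m/2-2}$, for a total of $\theta^4$. For $m\ge12$ no expansion is needed, since $(Rc_0)^m\theta^{m/2-2}\le(Rc_0)^{12}\theta^4$. ∎

Hermiticity is expressed by the antilinear map $\Theta$ that reverses the order of the fields and sends $t\to-t$. It fixes $V_0$ and commutes with all the operations above. In a $\Theta$-invariant local term, a monomial with $l$ space derivatives has its coefficient in $i^l\mathbb R$. We may therefore identify

$$T_2V=\tfrac12\sum_\sigma\int\psi_\sigma(u_\sigma\partial_t-i\sigma u_\sigma'\partial_j)\psi_\sigma$$

with a vector in $\mathbb R^4$. For the counterterm $\frac12\psi(zD-D_0)\psi$ this vector is $u=(z_\sigma-1,\,z_\sigma v_\sigma-1)_{\sigma=\pm}$.

**Lemma 3.** *For small $\lambda$ one can choose $u=O(\lambda)$ and a real $w$ so that the flow $V_{n+1}=\mathcal S_{n+1}\mathcal R_nV_n$ exists for all $n$. The potentials $W_n=e^{\Delta_n}V_n$ satisfy, for $n\ge1$,*

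$$\|W_n\|_{n,R}\le c|\lambda|\ell_n^{-2},\qquad\|W_n-\mathcal S_nU\|_{n,R}\le c|\lambda|\,n\,\ell_n^{-4}. \tag{14}$$

*Here $U$ is a fixed $\Theta$-invariant term of the form (12), and $U=(T_4+T_5)W_0+O(\lambda^2)$.*

*Proof.* Given $W_n$, put $V_n=e^{-\Delta_n}W_n$ and $Q_n=e^{\Delta_{n+1}}(\mathcal R_n-e^{\Delta_{\Gamma_n}})V_n$. By Lemma 1, $\|Q_n\|_{n,1}\le2A\|W_n\|_{n,R}^2$ when $W_n$ is small. Since $\mathcal S_{n+1}$ commutes with $\Delta_{n+1}$, the flow is equivalent to

$$W_n=\mathcal S_n\Big(W_0+\sum_{i<n}Q_i\Big). \tag{15}$$

Take $w=0$ for now. We have $T_2W_0=u-\lambda T_2e^{\Delta_0}\int\Phi$, and the last term is at most $c_\Phi|\lambda|$ uniformly in $u$. Consider all $u$ and auxiliary vectors $m_n\in\mathbb R^4$ with

$$|u|\le(c_\Phi+1)|\lambda|,\qquad|m_n|\le|\lambda|\ell_n^{-2}\quad(n\ge1).$$

This set is convex, and compact in the product topology. On it define the modified recursion

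$$W_n=\mathcal S_n\Big[m_n+(1-T_0-T_2)\Big(W_0+\sum_{i<n}Q_i\Big)\Big].$$

Lemma 2 gives

$$\|W_n\|_{n,R}\le c\,\ell_n^{-2}\Big(|\lambda|+\sum_{i<n}\ell_i^2\|Q_i\|_{i,1}\Big).$$

By induction, for small $\lambda$ we get $\|W_n\|_{n,R}\le c|\lambda|\ell_n^{-2}$ and $\|Q_n\|_{n,1}\le c\lambda^2\ell_n^{-4}$. Hence the map

$$u\mapsto u-T_2\Big(W_0+\sum_{i\ge0}Q_i\Big),\qquad m_n\mapsto-\sum_{i\ge n}T_2Q_i$$

sends the set into itself. It is continuous, because all the series converge uniformly and their terms are continuous. The Schauder–Tychonoff theorem provides a fixed point.

At the fixed point, $m_n=T_2(W_0+\sum_{i<n}Q_i)$, so (15) holds apart from constant terms. Constants do not affect any $Q_i$. We restore them and choose $w$ so that $T_0(W_0+\sum_iQ_i)=0$.

Finally put $U=(T_4+T_5)(W_0+\sum_iQ_i)$ and $T=T_0+T_2+T_4+T_5$. Then

$$W_n-\mathcal S_nU=\mathcal S_n(1-T)\Big(W_0+\sum_{i<n}Q_i\Big)-\mathcal S_nT\sum_{i\ge n}Q_i .$$

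Applying (13) to each term gives (14). ∎

The parameters have now been fixed without reference to $N$, $\eta$ or $\beta$, and we return to the torus. Let $\mu_*$ be the Gaussian integral on $\Lambda$ with covariance $C_*$. Let $:\!U\!:\;=e^{-\Delta_*}\mathcal S_*U$, where $\Delta_*$ uses the plane covariance. For a functional on $\Lambda$ put

$$|F|_*=\sum_m(B\ell_*^{-1/2})^m\|F^{(m)}\|_{L^1(\Lambda^m)}.$$

**Lemma 4.** *If $F$ contains only momenta at which $\chi_*=1$, then*

$$\mu_0(e^{V_0}F)=\mu_*\big((1+:\!U\!:)F\big)+\tilde O(N^{-4})\,|F|_* . \tag{16}$$

*Proof.* For $n<n_*$, compare one step on $\Lambda$ with the periodization of one step on the plane, both starting from $V_n$. In the tree formula, the tree lines unfold exactly from $\Lambda$ to the plane. Only the Pfaffians differ.

Since $N/\ell_n\ge\log^4N$, the weight in (11) makes configurations of diameter greater than $\min(N,\beta)/3$ negligible. In the other configurations, each entry of the Pfaffian changes negligibly by (9). Interpolate linearly between the two covariances. In units of $\ell_n$, the change of an $m\times m$ Pfaffian is then a negligible factor times at most $\binom m2B^{m-2}\le(B+1)^m$. The sum over trees converges as in Lemma 1.

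Each step thus creates a negligible error in the norm (11), taken on $\Lambda$ and without the exponential weight. Lemma 1 also holds in this norm, and $\mathcal S_{n+1}$ maps $\|\cdot\|_{n,1}$ to $\|\cdot\|_{n+1,R}$ with bound $M^2$. A step is therefore Lipschitz from $\|\cdot\|_{n,2B+3}$ to $\|\cdot\|_{n+1,2B+3}$, uniformly in $n$. There are $O(\log N)$ steps, so the accumulated error is negligible.

None of these $\Gamma_n$ contracts with $F$. Hence the left side of (16) equals $\mu_*(e^{V_*}F)$ up to a negligible multiple of $|F|_*$. The norm $|\cdot|_*$ is submultiplicative and dominates $|\mu_*(\cdot)|$. Since $\beta N/\ell_*^2$ is at most a power of $\log N$, (14) gives

$$|V_*|_*=\tilde O(N^{-2}),\qquad|V_*-:\!U\!:|_*=\tilde O(N^{-4}).$$

Expanding the exponential proves (16). ∎

We can now compute the partition function. In $\mu_*(:\!U\!:)$, each self-contraction is the difference between the torus and plane covariances. Let $P$ be homogeneous of degree $d=1$ or $3$, and put $\mathbf n_\sigma=(-v_\sigma,i\sigma)$. We claim that the self-contraction of $\psi_\sigma P(\partial)\psi_\sigma$ is

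$$\frac{2P(\mathbf n_\sigma)}{z_\sigma N}\Big(\frac{2\pi}N\Big)^d\langle I^\sigma_d\rangle_\beta+O(N^{-d-3}). \tag{17}$$

To see this, write $p-p_\sigma=(\omega,q)$. The self-contraction equals

$$-\Big[\frac1{\beta N}\sum_p-\int\frac{d^2p}{(2\pi)^2}\Big]\chi(\ell_*(p-p_\sigma))\,\frac{P(-i\omega,iq)}{z_\sigma D}.$$

Replace $-i\omega$ by $-\varepsilon(k)$ in $P$, and then replace the cutoff by $\chi(0,q)$. Each replacement adds a symbol without a pole, whose transform decays on the scale $\ell_*$ as in (9). By Poisson summation, both changes are negligible.

The frequency sum now gives $\frac12\tanh(\beta\varepsilon/2)$ and the frequency integral gives $\frac12{\rm sgn}\,\varepsilon$. The modes $\pm r$ contribute equally, so we obtain

$$\frac2{z_\sigma N}\Big[\sum_{r>0}\Big(\frac1{1+e^{\beta\varepsilon}}-\frac12\Big)\mathcal P(r)+\frac12\int_0^\infty\mathcal P(r)\,dr\Big],$$

where $\mathcal P=\chi(0,q)P(-\varepsilon,iq)$ at $q=2\pi\sigma r/N$. This function is smooth and odd, with leading term $P(\mathbf n_\sigma)(2\pi r/N)^d$. The Euler–Maclaurin formula produces the constants $i_d^\sigma$ of (3) and proves (17).

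Apply (17) to (12). The $w'$ terms vanish, because a self-contraction is independent of position. The two branches are independent under $\langle\cdot\rangle_\beta$, so the $w$ terms give $\langle I_1^+I_1^-\rangle_\beta$.

Write $\varepsilon=v_\sigma(2\pi r/N)+\varepsilon_{3,\sigma}(2\pi r/N)^3+\cdots$. The Euler–Maclaurin formula, applied to $\log Z_\varepsilon$, gives a bulk term and (6) with $g_\sigma=\varepsilon_{3,\sigma}$ and $\kappa=0$. By Poisson summation, $\sum_p\log z$ is a bulk term up to a negligible error. Combining (8) and (16) with $F=1$ proves (6), with

$$g_\sigma=\varepsilon_{3,\sigma}-\frac{2P_\sigma(\mathbf n_\sigma)}{z_\sigma},\qquad\kappa=-\frac2{\pi z_+z_-}\sum_{a,b}w_{ab}\,\mathbf n_{+,a}\mathbf n_{-,b}. \tag{18}$$

These constants are real by $\Theta$-invariance. Lemma 3 gives the sizes stated in the Theorem.

At $\beta=\tau N$, Eq. (6) shows that the Laplace transforms of the counting measures of $N(E-Nf_\infty)$ converge for every $\tau>0$. Here $N\to\infty$ with fixed parity and fixed $\eta$. By the continuity theorem, the rescaled levels converge with multiplicities to the numbers $NE^{(1)}_K$. In particular, the ground level is simple and the gap is at least $c/N$. At $\beta=N\log^2N$ the excited levels therefore contribute negligibly, and (6) gives (5) for the ground level $E_\emptyset$.

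We turn to the excited levels, where degeneracies must be resolved. Fix a value $x$ of $\sum_\sigma v_\sigma\sum_{r\in K_\sigma}r$, and consider all labels with this value. We now allow $K_\sigma$ to contain the zero mode of an R branch, so each original label has $2^\nu$ extensions.

For each mode $k$ choose a real test function $\varphi_k(t)$, a multiple of a fixed Gevrey bump in $t/N$ supported in $(-N,0)$. Normalize it so that $\int\varphi_k(t)e^{t\varepsilon(k)}dt$ equals $\sqrt{z_\sigma}$, or $\sqrt{2z_\sigma}$ for a zero mode. With $c_k^\dagger(t)=e^{tH}c^\dagger_ke^{-tH}$ and time ordering $\mathsf T$, define

$$O_K=\int\prod_{k\in K}dt_k\,\varphi_k(t_k)\;\mathsf T\prod_{k\in K}c_k^\dagger(t_k),\qquad\xi_K=\frac{O_K\Pi}{\sqrt{{\rm tr}\,\Pi}},$$

where $\Pi$ is the ground-level projection. The $\xi_K$ lie in the Hilbert space $\mathcal A\Pi$ with inner product ${\rm tr}(\xi'^\dagger\xi)$. On this space $H$ acts by left multiplication, and each level occurs exactly $2^\nu$ times.

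For $0\le t\le N$ let

$$G_{K'K}(t)=\langle\xi_{K'},e^{-t(H-E_\emptyset)}\xi_K\rangle .$$

By the gap, this differs negligibly from a thermal average $\langle F\rangle$ at $\beta=N\log^2N$. The product $F$ has incoming fields at times in $(-N,0)$ and outgoing fields at times in $(t,t+N)$.

Multiplying $\hat\varphi_k(\omega)$ by $\chi(0,4\ell_*\omega)$ changes $\varphi_k$ and its derivatives negligibly in $L^1$. By Hölder's inequality, it also changes $\langle F\rangle$ negligibly. Lemma 4 then applies, with $|F|_*=\tilde O(1)$, and gives

$$G_{K'K}(t)=\mu_*(F)+\mu_*(:\!U\!:F)-\mu_*(:\!U\!:)\,\mu_*(F)+\tilde O(N^{-4}). \tag{19}$$

Up to negligible terms, $\mu_*(F)=\delta_{K'K}e^{-t\mathcal E_K}$, where $\mathcal E_K=\sum_{k\in K}\varepsilon(k)$. The next two terms sum the Wick pairings in which the vertex $U$, located at $(s,j)$, is attached to at least one field of $F$.

For $0\le s\le\beta/2$, the contraction of $\psi_\sigma(s,j)$ with an incoming mode is, up to negligible terms,

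$$(z_\sigma N)^{-1/2}e^{iqj-\varepsilon s},$$

with an extra factor $2^{-1/2}$ for a zero mode. For $-\beta/2\le s\le-N$ it is negligible, or constant for a zero mode. In between it is smooth on the scale $N$. Outgoing modes give the complex conjugate with $s\to t-s$.

By these bounds and (17), the vertex summed over $j$ is $O(N^{-3})$. It is negligible near $s=\pm\beta/2$: nonzero modes have decayed there, and every bilinear contains a derivative, which kills the zero modes. We split the $s$ integral into three parts.

For $s<0$, every outgoing field is contracted with an earlier one. This part is $e^{-t\mathcal E_{K'}}$ times a coefficient $\tilde O(N^{-2})$ independent of $t$. For $s>t$, the same holds with $e^{-t\mathcal E_K}$. Both energies equal $2\pi x/N+O(N^{-3})$.

For $0<s<t$, all contractions are pure exponentials. The fields not attached to the vertex pair off in equal modes. Let $\delta_\sigma$ be the sum of the attached incoming modes of chirality $\sigma$ minus that of the attached outgoing ones. The sum over $j$ forces $\delta_+=\delta_-$. Since $K$ and $K'$ have the same $x$, we also have $v_+\delta_++v_-\delta_-=0$. Hence $\delta_+=\delta_-=0$.

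Each term of (12) has at most one bilinear of each chirality. Two distinct nonnegative modes cannot sum to zero, so an attached bilinear must absorb and emit the same mode $r$. Therefore $K'=K$. Such a bilinear is independent of $(s,j)$, which again removes the $w'$ terms. Its value, relative to the direct pairing of the two fields, is

$$\frac{2P(\mathbf n_\sigma)}{z_\sigma N}\Big(\frac{2\pi r}N\Big)^d+O(N^{-d-3}).$$

This is the change in (17) when $r^d$ is added to $I_d^\sigma$. Bilinears that are not attached give (17) with $I^\sigma_d=i^\sigma_d$. This part of the integral is thus diagonal and linear in $t$. Together with the cubic term of $\mathcal E_K$, it contributes

$$-t\,\big(E^{(3)}_K-E^{(3)}_\emptyset\big)\,e^{-2\pi xt/N}\,\delta_{K'K}+O(N^{-4}).$$

Now put

$$Y=\exp\Big[x-\frac N{2\pi}(H-E_\emptyset)\Big],\qquad e_K=\frac N{2\pi}\big(E_K^{(3)}-E^{(3)}_\emptyset\big)=O(N^{-2}).$$

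Taking $t=lN/2\pi$ with $l=0,1,2$, we have shown that

$$\langle\xi_{K'},Y^l\xi_K\rangle=(1-l\,e_K)\,\delta_{K'K}+\mathcal G_{K'K}+\tilde O(N^{-4}), \tag{20}$$

where $\mathcal G=\tilde O(N^{-2})$ does not depend on $l$. The second difference in $l$ gives $\|(Y-1)\xi_K\|=\tilde O(N^{-2})$.

Let $\Pi_x$ project on the levels whose rescaled gaps $N(E-E_\emptyset)/2\pi$ converge to $x$. On its complement $|Y-1|\ge c>0$, so $\|(1-\Pi_x)\xi_K\|=\tilde O(N^{-2})$. By (20) and the Cauchy–Schwarz inequality,

$$\langle\Pi_x\xi_{K'},\Pi_x\xi_K\rangle=\delta_{K'K}+\tilde O(N^{-2}),$$

$$\langle\Pi_x\xi_{K'},(Y-1)\Pi_x\xi_K\rangle=-e_K\delta_{K'K}+\tilde O(N^{-4}).$$

The vectors $\Pi_x\xi_K$ are therefore independent. By the level count already obtained, they form a basis of $\Pi_x\mathcal A\Pi$. After orthonormalization, the matrix of $Y-1$ is $-{\rm diag}(e_K)+\tilde O(N^{-4})$. Weyl's inequality shows that its eigenvalues are $-e_K+\tilde O(N^{-4})$, with multiplicities. Taking logarithms proves (5).

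It remains to prove (c). The antilinear map $\gamma_j\to(-1)^j\gamma_j$ fixes every $h_j$, and for odd $N$ it reverses $\eta$. If $\Phi$ is a real polynomial in the $h_j$, the two odd rings thus have equal spectra. Reversing $\eta$ exchanges R and NS. Comparing the two ground levels in (5) gives $v_+=v_-$, and then $g_+=g_-$.

For $\Phi=h_0h_d$, the quartic part of $W_0$ is $4\lambda\int\psi_0\psi_1\psi_d\psi_{d+1}$. A pair $\psi_a\psi_b$ contributes $\sigma^{a+b}(b-a)J_{\sigma,j}$ in lowest order. Summing over the three pairings and the two assignments of chiralities gives

$$w_{jj}=8\lambda\big[-1-(-1)^dd^2-(-1)^d(d^2-1)\big]+O(\lambda^2).$$

The other $w_{ab}$ are $O(\lambda^2)$. Eq. (18) now gives (7), and the Theorem is proved. ∎

We now draw the consequences for the duality twisted chain. Let $\Phi$ be as in (c), and write $v=v_\pm$ and $g=g_\pm$. Summing over $\eta=\pm1$, the leading term of (6) reproduces the twisted partition function of [2,3],

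$$(\chi_0+\chi_{1/2})\bar\chi_{1/16}+\chi_{1/16}(\bar\chi_0+\bar\chi_{1/2}),$$

with Virasoro characters evaluated at $q=e^{-2\pi v\beta/N}$. The next term of (6) is its first correction.

The two series of states in [3] have one NS mode $p-\frac12$ or one R mode $p$. In units of $(2\pi/N)^3$, Eq. (5) gives

$$a_2=-\frac g{1920}-\frac\kappa{1152},\qquad b_2(p)=g\big(p-\tfrac12\big)^3+\frac\kappa{24}\big(p-\tfrac12\big),\qquad c_2(p)=gp^3-\frac\kappa{48}\,p .$$

With $y=\kappa/g$, the ratios are

$$r_p(2)=-\frac{240(2p-1)^3+40y(2p-1)}{1+5y/3},\qquad r_{L-p}(2)=-\frac{1920p^3-40yp}{1+5y/3}. \tag{21}$$

They agree with (1) if and only if $\kappa=0$. By (7), $\kappa=128\lambda/\pi+O(\lambda^2)$ for the ANNNI interaction, and $\kappa=-256\lambda/\pi+O(\lambda^2)$ for the O'Brien–Fendley interaction. In both chains

$$r_1(2)=-240-2160\,\kappa+O(\lambda^2).$$

So (1) fails for every small $\lambda\ne0$, although the conformal spectrum is unchanged.

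Eliminating $y$ from (21) gives ratios that are universal throughout this class:

$$\frac{r_p(2)+24(2p-1)}{r_1(2)+24}=\frac{(2p-1)\,[10(2p-1)^2-1]}9,\qquad\frac{r_{L-p}(2)-24p}{r_1(2)+24}=\frac{p\,(80p^2+1)}9 . \tag{22}$$

The simplest case is

$$c_2(1)-9\,b_2(1)=240\,a_2 .$$

The same $y$ governs the other BC's. For example, the ratio $15/7$ of [6,10], formed from the ground levels of the two even rings, becomes $(180-15y)/(84+5y)$.

These formulas have the form predicted by conformal perturbation theory [8]. The charge $I_1^\sigma$ is $L_0-c/24$ or its conjugate, and $I_1^+I_1^-$ is the first-order shift due to $T\bar T$. The zero mode of $T^2$ has eigenvalue $\frac76I_3$ [19]. For instance, on the three primaries, (3) gives

$$\tfrac76I_3=\Delta^2-\frac{c+2}{12}\Delta+\frac{c(5c+22)}{2880},\qquad c=\tfrac12,\quad\Delta=0,\ \tfrac1{16},\ \tfrac12 .$$

The Theorem shows that these three perturbations, which are usually postulated, account for the entire $N^{-3}$ correction of the lattice model.

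In summary, we have proved the finite-size expansion through order $N^{-3}$ for every low-lying level of weakly interacting self-dual Ising chains, with or without a duality defect. The free-fermion ratios (1) hold exactly when the $T\bar T$ coupling vanishes, and (22) replaces them in general. The proof covers quantum chains at weak coupling. It does not treat strong coupling, interacting classical transfer matrices, or the ratios of order $k\ge3$.

---

**References**

[1] G. Schütz, J. Phys. A **26**, 4555 (1993); U. Grimm, J. Phys. A **35**, L25 (2002).

[2] C. H. O. Chui, C. Mercat, W. Orrick and P. A. Pearce, Phys. Lett. B **517**, 429 (2001).

[3] A. Poghosyan, R. Kenna and N. Izmailian, EPL **111**, 60010 (2015), arXiv:1506.08990.

[4] D. Aasen, R. S. K. Mong and P. Fendley, J. Phys. A **49**, 354001 (2016).

[5] H. W. J. Blöte, J. L. Cardy and M. P. Nightingale, Phys. Rev. Lett. **56**, 742 (1986); I. Affleck, *ibid.* **56**, 746 (1986).

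[6] N. Sh. Izmailian and C.-K. Hu, Phys. Rev. Lett. **86**, 5160 (2001).

[7] A. Poghosyan, N. Izmailian and R. Kenna, arXiv:1610.07855; A. Poghosyan, arXiv:1908.06291.

[8] J. L. Cardy, Nucl. Phys. B **270**, 186 (1986); P. Reinicke, J. Phys. A **20**, 5325 (1987).

[9] M. Caselle, M. Hasenbusch, A. Pelissetto and E. Vicari, arXiv:cond-mat/0106372.

[10] S. L. A. de Queiroz, arXiv:1105.6248.

[11] A. Rahmani, X. Zhu, M. Franz and I. Affleck, Phys. Rev. B **92**, 235123 (2015); E. O'Brien and P. Fendley, Phys. Rev. Lett. **120**, 206403 (2018); F. Yan, R. Konik and A. Mitra, arXiv:2410.17317.

[12] S. K. Ashok, N. Primi and R. Tateo, arXiv:2611.31417.

[13] A. Giuliani and V. Mastropietro, Commun. Math. Phys. **324**, 179 (2013).

[14] A. Giuliani, R. L. Greenblatt and V. Mastropietro, arXiv:1204.4040; G. Antinucci, A. Giuliani and R. L. Greenblatt, arXiv:2006.04458; OpenAI, *Conformal universality of bulk Ising correlations under weak interactions*, preprint (2026).

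[15] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985); A. Lesniewski, *ibid.* **108**, 437 (1987); A. Abdesselam and V. Rivasseau, Lett. Math. Phys. **44**, 77 (1998); A. Giuliani, V. Mastropietro and S. Rychkov, arXiv:2008.04361.

[16] M. Salmhofer, Commun. Math. Phys. **194**, 249 (1998); J. Feldman, H. Knörrer and E. Trubowitz, arXiv:math-ph/0209045.

[17] M. Lüscher and U. Wolff, Nucl. Phys. B **339**, 222 (1990).

[18] J.-B. Bru and W. de Siqueira Pedra, arXiv:1705.11149; see also W. Pedra and M. Salmhofer, arXiv:0707.2810.

[19] V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Commun. Math. Phys. **177**, 381 (1996).
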